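\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dd}{{\rm d}}
\newcommand{\tf}{T_{\rm F}}
\newcommand{\Ec}{E_{\rm c}}
\newcommand{\Es}{E_{\rm s}}
\newcommand{\rh}{r_{\rm h}}
\newcommand{\rs}{r_{\rm s}}
\newcommand{\wc}{w_{\rm c}}
\newcommand{\wt}{w_{\rm t}}
\newcommand{\ft}{f_{\rm t}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{center}
{\Large\bf Exact Barrier Analysis in Holographic Schwinger Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
The potential analysis of the holographic Schwinger effect is known to reproduce the critical field of the Dirac-Born-Infeld (DBI) action when the external field is purely electric for the static observer. For other fields the two values generally differ. We remove this restriction by letting the pair drift. For every translation-invariant background, with arbitrary metric, NS-NS two-form and constant world-volume flux, we prove that a barrier exists if and only if the DBI Lagrangian is real and non-zero. The proof covers strings of any shape and state of motion. For radial backgrounds the barrier height is an explicit integral of the open-string metric. In the boost-invariant case this height bounds the instanton action from below and determines it at the confining threshold. The action has a double zero at the critical field, as conjectured from numerical data. At the threshold it has a simple pole, instead of the double pole reported earlier. For a class of backgrounds containing AdS$_5\times$S$^5$ and the D3 and D4 solitons, we also prove that the circular instanton has exactly one negative mode and is the lowest pass among all world-sheets.
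\end{abstract}

\newpage

\section{Introduction}

A strong electric field makes the vacuum of a gauge theory decay into charged pairs \cite{Schwinger,AAM}. In a weak field the decay proceeds by tunneling. String theory has in addition a critical field, at which the force on the ends of an open string overcomes its tension \cite{FT,Burgess,BP}. The AdS/CFT correspondence \cite{M} carries this critical field over to strongly coupled gauge theories \cite{GSS,SZ}. With a probe D3-brane at a finite radius of AdS$_5$, Semenoff and Zarembo \cite{SZ} obtained the rate $\Gamma\sim\exp(-S)$ from a circular world-sheet instanton with
\begin{equation}
S=\frac{\sqrt\lambda}{2}\left(\sqrt{\frac{\Ec}{E}}-\sqrt{\frac{E}{\Ec}}\,\right)^2,\qquad
\Ec=\frac{2\pi m^2}{\sqrt\lambda}\,. \label{SZ}
\end{equation}
Here $m$ is the quark mass and $\lambda$ is the 't~Hooft coupling. The DBI action of the brane ceases to be real at the same $\Ec$\,.

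\medskip

Let us recall how this value appears in a potential. Sato and Yoshida \cite{SY} computed the energy $V_{\rm CP+SE}(x)$ of a static string hanging from the probe brane with its ends a distance $x$ apart, and formed
\begin{equation}
V_{\rm tot}(x)=V_{\rm CP+SE}(x)-Ex\,. \label{Vtot}
\end{equation}
They found numerically, at zero and finite temperature, that the barrier of \eqref{Vtot} disappears at the DBI value. They later derived this analytically for diagonal metrics, and showed that confining backgrounds have a threshold $\Es<\Ec$ below which no pair is produced \cite{SYconf,SY2}. The most general statement we know of is due to Shahkarami \cite{Sh}, who treated stationary non-diagonal metrics. For a given coordinate field $F_{ti}$ the two critical values were found there to differ in general. Agreement was recovered by choosing a different field, which is purely electric for the static observer.

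\medskip

This leaves a deviation for the remaining fields, and it can be arbitrarily large. Take a magnetic field $B$ perpendicular to $E$ in AdS$_5$\,. A static string feels no Lorentz force, so the barrier of \eqref{Vtot} still disappears at the $\Ec$ of \eqref{SZ}. The DBI action gives $\sqrt{\Ec^2+B^2}$ \cite{BKR,SYB}. In a Lorentz-invariant background one can first boost the magnetic field away, but a plasma is not invariant under that boost. Potential analyses with a world-volume magnetic field, such as \cite{TC}, take the DBI value as an input.

\medskip

The relation between the barrier and the instanton is also incomplete. An instanton describes a decay when it has exactly one negative mode \cite{Coleman}. The negative mode behind \eqref{SZ} was singled out in \cite{SY} as an open point (see \cite{AM,KM} for work on the fluctuations), and we are not aware of a later count. For the confining D3 soliton, Kawai, Sato and Yoshida \cite{KSY} fitted the numerical action to $(\Ec-E)^{\gamma_{\rm c}}$ and $(E-\Es)^{-\gamma_{\rm s}}$. They reported $\gamma_{\rm c}=\gamma_{\rm s}=2$ and proposed that the exponents are universal.

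\medskip

In this paper we address both problems with classical strings. The results are the following.
\begin{enumerate}
\item In any translation-invariant background and for any constant flux, a barrier exists if and only if the DBI Lagrangian is real and non-zero. No ansatz is made for the string.
\item For radial backgrounds the height $\Delta$ of the barrier is given exactly by \eqref{height}.
\item For boost-invariant backgrounds $S\geq\pi\Delta^2/[4(E-\Es)]$\,. The exponents are $\gamma_{\rm c}=2$ and $\gamma_{\rm s}=1$\,, with explicit coefficients.
\item Under a convexity condition, which holds for AdS$_5\times$S$^5$ and the standard solitons, the circular instanton is unique, has exactly one negative mode, and is the lowest pass among world-sheets of any shape and topology.
\end{enumerate}
The first result rests on a simple observation. A pair created from the vacuum must have zero pseudo-momentum as well as zero energy, and \eqref{Vtot} keeps track of the energy only. The pseudo-momentum of a neutral system \cite{AHS} and the open-string metric \cite{SW} are well-known objects. What is added here is a sharp inequality that relates them.

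\medskip

Section 2 derives the criterion for the barrier in general stationary backgrounds. Section 3 computes its height and applies the formula to the AdS black hole with electric and magnetic fields. Section 4 treats the instanton. We conclude in section 5.

\section{Potential analysis in stationary backgrounds}

\subsection{Setup}

We use coordinates $X^M=(x^\mu,y^m)$ with $\mu=0,\dots,d$ and $d\geq2$\,. The string-frame metric $G_{MN}$ and the NS-NS two-form $B^{\rm NS}_{MN}$ are smooth and independent of $x^\mu$. They are otherwise arbitrary, and all off-diagonal components are allowed. The probe brane fills the $x^\mu$ directions and is held at $y=y_0$\,, where $g_{\mu\nu}\equiv G_{\mu\nu}$ is Lorentzian. It carries a constant field strength $F_{\mu\nu}$\,. We extend $F$ to the bulk with the same components and set
\[
\cF=B^{\rm NS}+F/\tf\,,\qquad \tf=1/2\pi\alpha'\,.
\]

\medskip

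Choose an orthonormal frame on the brane and write $e_i=\cF_{0i}$ and $b_{ij}=\cF_{ij}$\,. The symmetric part of $(1+b)^{-1}$ is $(1+b^Tb)^{-1}$. Taking the Schur complement of the spatial block therefore gives
\begin{equation}
-\det(g+\cF)=\det(1+b)\,(1-\alpha^2)\,,\qquad \alpha^2\equiv e^T(1+b^Tb)^{-1}e\,. \label{DBI}
\end{equation}
Since $\det(1+b)>0$\,, the DBI Lagrangian is real and non-zero exactly when $\alpha<1$\,. This condition does not depend on the frame. If $B^{\rm NS}=0$ and the electric field is scaled at fixed direction and fixed magnetic field, then $\alpha=E/\Ec$ with $\Ec$ the DBI value.

\medskip

The string action is the Nambu-Goto action plus $\tf\int\cF$\,. A classical state consists of a piecewise smooth curve $X(\sigma)$\,, $0\leq\sigma\leq1$\,, with both ends on the brane, and a future-directed kinetic momentum density $p(\sigma)$\,. The tangent $X'$ is spacelike or zero, and the constraints are
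\begin{equation}
p\cdot X'=0\,,\qquad p\cdot p+\tf^2\,X'\cdot X'=0\,. \label{Vir}
\end{equation}
The canonical momentum density is $p_M+\tf\cF_{MN}X'^N$. Every constant vector $u=u^\mu\partial_\mu$ generates a symmetry of the background and the brane, so
\begin{equation}
H_u=-\int\!\dd\sigma\,\bigl[\,u\cdot p+\tf\,\cF(u,X')\,\bigr] \label{Hu}
\end{equation}
is conserved. For $u=\partial_t$ it is the energy, including the electrostatic term. For spatial $u$ it is minus the pseudo-momentum. The vacuum is represented by a string of zero length with $p=0$\,, for which all $H_u$ vanish.

\medskip

By a tube we mean the set of points whose $y$ lies in a closed neighborhood of $y_0$\,. We say that {\it there is a barrier} if, for some timelike $u$ and some tube, the following two properties hold:
\begin{itemize}
\item $H_u>0$ for all strings of non-zero length contained in the tube;
\item $H_u$ exceeds a fixed positive constant for those among them that touch the wall of the tube.
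\end{itemize}
A string growing out of the vacuum must then cross a classically forbidden region.

\subsection{Potential analysis}

We first eliminate the momentum. Let $u$ be future-directed and timelike, put $N=\sqrt{-u\cdot u}$\,, and let $\perp$ denote the projection orthogonal to $u$\,. By \eqref{Vir}, the vectors $p\pm\tf X'$ are null and future-directed, or zero. Hence
\[
-u\cdot(p\pm\tf X')=N\,|p_\perp\pm\tf X'_\perp|\,.
\]
Adding these two equations and using the triangle inequality gives $-u\cdot p\geq\tf N|X'_\perp|$\,. Therefore
\begin{equation}
H_u\geq V_u\equiv\tf\int\!\dd\sigma\,\bigl[\,N|X'_\perp|-\beta_MX'^M\,\bigr]\,,\qquad
\beta_M\equiv u^\nu\cF_{\nu M}\,. \label{Vu}
\end{equation}
Equality holds for a string moving rigidly along $u$\,. For $u=\partial_t$ and the hanging string of \cite{SY}, $V_u$ is the potential \eqref{Vtot}. For other $u$ it is the potential of a drifting pair.

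\medskip

Both ends of the string lie at $y_0$\,, so constants can be added to the components $\beta_m$ without changing $V_u$\,. We choose them so that $\beta_M=G_{M\mu}g^{\mu\nu}\beta_\nu$ at $y_0$\,. The bulk norm of $\beta$ at $y_0$ is then $|\beta|^2=g^{\mu\nu}\beta_\mu\beta_\nu$\,, and
\begin{equation}
|\beta|^2-N^2=Q(u)\equiv\bigl(g-\cF g^{-1}\cF\bigr)_{\mu\nu}u^\mu u^\nu\,. \label{Q}
\end{equation}
This is the norm of $u$ in the open-string metric. Since $\beta_Mu^M=0$\,, the integrand in \eqref{Vu} is at least $(N-|\beta|)\,|X'_\perp|$\,.

Suppose that $Q(u)<0$ on the brane. By continuity, $N-|\beta|\geq c>0$ within some distance $\rho$ of the brane, measured with the line element $|\dd X_\perp|$\,. In this tube $H_u$ is at least $c\,\tf$ times the length of the string. It is at least $2c\rho\,\tf$ if the string touches the wall. So any timelike $u$ with $Q(u)<0$ yields a barrier.

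\medskip

Next we construct such a vector. In the orthonormal frame, $u=(1,v)$ gives
\[
Q(u)=-1+|v|^2+|e-bv|^2-(e\cdot v)^2\,.
\]
Let us take
\begin{equation}
n=(1+b^Tb)^{-1}e\,,\qquad v=-b\,n\,. \label{drift}
\end{equation}
Then $e-bv=n$\,. Also $e\cdot v=0$\,, because $b(1+b^Tb)^{-1}$ is antisymmetric. Finally $|n|^2+|v|^2=n^T(1+b^Tb)\,n=\alpha^2$. Altogether,
\begin{equation}
Q(u)=-(1-\alpha^2)\,,\qquad |v|^2=\alpha^2-|n|^2\,. \label{Qdrift}
\end{equation}
For $\alpha<1$ this $u$ is timelike and has $Q(u)<0$\,, so there is a barrier.

\medskip

It remains to treat $\alpha\geq1$\,. For a spatial vector $\xi$ one has
\[
Q(\xi)=|\xi|^2+|b\xi|^2-(e\cdot\xi)^2\,.
\]
This equals $\alpha^2-\alpha^4\leq0$ for $\xi=n$\,, and it is positive for non-zero $\xi$ orthogonal to $e$\,. As $d\geq2$\,, some unit vector $\xi$ has $Q(\xi)=0$\,. Consider the straight string lying in the brane, with $p$ tangent to the brane,
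\begin{equation}
X^\mu=\ell\,\sigma\,\xi^\mu\,,\qquad p_\mu=-\tf\,\ell\,\cF_{\mu\nu}\xi^\nu\,,\qquad \ell\geq0\,. \label{zero}
\end{equation}
The first constraint in \eqref{Vir} holds by antisymmetry, and the second is $Q(\xi)=0$\,. In particular $p$ is timelike for $\ell>0$\,, and we fix the sign of $\xi$ so that it points to the future. The integrand of \eqref{Hu} vanishes for every $u$\,. The states \eqref{zero} thus join the vacuum to strings of any length while all the charges $H_u$ stay zero, and there is no barrier.

\medskip

We have arrived at the main result.

\begin{quote}
{\it For every background of section 2.1 and every constant flux, there is a barrier if and only if $-\det(g+\cF)>0$ on the brane.}
\end{quote}

\medskip

The range of validity of the static analysis can now be read off. In the rest frame of $\partial_t$\,, a static string along $e$ has an effective tension proportional to $1-|e|$\,, so the static barrier disappears at $|e|=1$\,. By \eqref{DBI}, $\alpha\leq|e|$\,, with equality exactly when $be=0$\,. In four dimensions this means that the Poynting vector vanishes for the static observer. All the cases of agreement in \cite{SY,SY2,Sh} are of this type. If $be\neq0$\,, there is a window $\alpha<1<|e|$ in which short strings of negative energy exist. They carry pseudo-momentum and cannot emerge from the vacuum.\footnote{Exchange of momentum with closed strings is suppressed by the string coupling. It is neglected here, as is back reaction.}

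\medskip

As an example, take a metric whose only cross term is $g_{tx}$\,, with $F=E\,\dd t\wedge\dd z$\,. For $u=\partial_t+v\,\partial_x$ we have
\[
Q(u)=g_{tt}+2vg_{tx}+v^2g_{xx}+\frac{E^2}{\tf^2\,g_{zz}}\,.
\]
The choice $v=0$ gives the static value $\tf\sqrt{-g_{tt}g_{zz}}$\,. The minimum is at $v=-g_{tx}/g_{xx}$ and gives
\begin{equation}
\Ec=\tf\sqrt{\frac{g_{zz}}{g_{xx}}\left(g_{tx}^2-g_{tt}g_{xx}\right)}\,.
\end{equation}
These are the two conflicting values (15) and (24) of \cite{Sh}. The barrier persists up to the second one, which is the DBI value, and no change of the external field is needed.

\section{Barrier height at zero and finite temperature}

\subsection{Setup}

To compute the height we specialize to radial backgrounds,
\begin{equation}
\dd s^2=g_{\mu\nu}(r)\,\dd x^\mu\dd x^\nu+G_{rr}(r)\,\dd r^2+\dd s^2_{\rm int}\,,\qquad
\cF=\tfrac12\cF_{\mu\nu}(r)\,\dd x^\mu\wedge\dd x^\nu\,,
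\end{equation}
with the brane at $r=r_0$\,. The matrix $g_{\mu\nu}$ need not be diagonal. For fixed $u$\,, formula \eqref{Q} defines a function $Q(r)$\,. We assume that there is $r_*<r_0$ such that $Q<0$ for $r>r_*$ and $Q>0$ just below $r_*$\,, and that $u$ is timelike throughout this range.

Consider all continuous families of states that begin at the vacuum and end at a state with $H_u<0$\,. The height $\Delta_u$ is the infimum, over these families, of the largest value of $H_u$ along the family.

\subsection{Potential analysis}

Let $\xi$ be the part of $X'_\perp$ along the $x^\mu$ directions, so that $|X'_\perp|^2\geq|\xi|^2+G_{rr}r'^2$. For $r\geq r_*$ we have $N^2=|\beta|^2+(-Q)$ with both terms non-negative. The Cauchy-Schwarz inequality gives
\begin{equation}
N|X'_\perp|-\beta\cdot\xi\;\geq\;\sqrt{-Q\,G_{rr}}\;|r'|\,. \label{CS}
\end{equation}
Equality holds if the string stays at a point of the internal space and
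\begin{equation}
\xi^\mu=\beta^\mu\sqrt{\frac{G_{rr}}{-Q}}\;|r'|\,. \label{BPS}
\end{equation}
By \eqref{Vu} and \eqref{CS}, a state with $H_u<0$ extends below $r_*$\,. Every family therefore has a first member that touches $r_*$\,. This member lies in $r\geq r_*$ and crosses the interval $[r_*,r_0]$ twice. Its charge is at least $2\tf\int_{r_*}^{r_0}\dd r\sqrt{-QG_{rr}}$\,.

\medskip

To see that the bound is sharp, we build a family of strings moving rigidly along $u$\,, in three steps.
\begin{enumerate}
\item Join a descending and an ascending solution of \eqref{BPS} at a radius $r_1$\,, and lower $r_1$ from $r_0$ to $r_*+\delta$\,. The charge is $2\tf\int_{r_1}^{r_0}\dd r\sqrt{-QG_{rr}}$\,.
\item At the joint, grow a folded radial segment down to $r_*-\delta$\,. This costs $O(\delta)$\,.
\item Open the fold by inserting a segment along $\beta^\mu$ at $r=r_*-\delta$\,, translating one half of the string. This segment has tension $\tf(N-|\beta|)<0$\,, so $H_u$ decreases without bound.
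\end{enumerate}
Letting $\delta\to0$\,, we obtain the exact height
\begin{equation}
\Delta_u=2\tf\int_{r_*}^{r_0}\!\dd r\,\sqrt{-Q(r)\,G_{rr}(r)}\,. \label{height}
\end{equation}
For a diagonal metric, a purely electric field and $u=\partial_t$\,, this is the stationary value of the potential in \cite{SY,SY2}. No deformation or motion of the string can therefore lower the barrier found there.

\medskip

Let us apply \eqref{height} to the planar AdS black hole,
\begin{equation}
\dd s^2=\frac{r^2}{L^2}\left(-h\,\dd t^2+\dd\vec x^{\,2}\right)+\frac{L^2\,\dd r^2}{r^2h}+L^2\dd\Omega_5^2\,,\qquad h=1-\frac{\rh^4}{r^4}\,.
\end{equation}
We take $F_{0i}=E_i$ and $F_{ij}=-\epsilon_{ijk}B_k$ with $\vec E\neq0$\,, and write $\vec\cE=L^2\vec E/\tf$ and $\vec\cB=L^2\vec B/\tf$\,. For $u=\partial_t+v^i\partial_i$ with $\vec v\cdot\vec E=0$\,,
\begin{equation}
Q(r)=-\frac{(1-v^2)(r^4-r_*^4)}{L^2r^2}\,,\qquad
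r_*^4=\frac{\rh^4+|\vec\cE+\vec v\times\vec\cB|^2}{1-v^2}\,.
\end{equation}
The determinant $\det(g+\cF)$ vanishes at a unique radius $\rs>\rh$\,, given by
\begin{equation}
(\rs^4-\rh^4)(\rs^4+\cB^2)=\rs^4\,\cE^2+(\vec\cE\cdot\vec\cB)^2\,. \label{shell}
\end{equation}
This is the singular shell known from probe-brane transport \cite{KO,ANO}. Evaluating \eqref{drift} at $\rs$ gives the coordinate velocity
\begin{equation}
\vec v=\frac{\vec\cE\times\vec\cB}{\rs^4+\cB^2}\,.
\end{equation}
By \eqref{Qdrift}, this $u$ is timelike at $\rs$\,, hence at all larger $r$\,, and $r_*=\rs$\,. Thus
\begin{equation}
\Delta_u=2\tf\sqrt{1-v^2}\int_{\rs}^{r_0}\!\dd r\,\sqrt{\frac{r^4-\rs^4}{r^4-\rh^4}}\,. \label{thermal}
\end{equation}
For strings of zero pseudo-momentum $H_u$ is the energy, so they need at least the energy \eqref{thermal} to reach the shell from outside. The height vanishes when $\rs=r_0$\,, that is, at
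\begin{equation}
\Ec=\frac{\tf}{L^2}\sqrt{r_0^4-\rh^4}\,\sqrt{\frac{r_0^4+\cB^2}{r_0^4+\cB_\parallel^2}}\,,
\end{equation}
where $\cB_\parallel$ is the component of $\vec\cB$ along $\vec E$\,. The DBI value is thus obtained from a potential, for any temperature and any angle between the fields.

For $\rh=0$ and $B=0$\,, with $m=\tf r_0$\,, the integral \eqref{thermal} becomes
\begin{equation}
\Delta=2m\left[{}_2F_1\!\left(-\frac12,-\frac14,\frac34,\alpha^2\right)-\frac{2\sqrt\pi\,\Gamma(3/4)}{\Gamma(1/4)}\sqrt\alpha\,\right].
\end{equation}
It decreases from $2m$ at $\alpha=0$ to zero at $\alpha=1$\,.

\section{Tunneling analysis at zero temperature}

\subsection{Setup}

We now pass to the Euclidean signature. The field is purely electric, and the background is boost invariant in the plane of the field. With a conformal radial coordinate $w$\,, the metric and the action are
\begin{gather}
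\dd s^2=f(w)\left(\dd\tau^2+\dd x^2+\dd w^2\right)+\gamma_{IJ}\,\dd Y^I\dd Y^J\,,\\
S=\tf\,{\rm Area}-E\int\dd\tau\wedge\dd x\,.
\end{gather}
The coordinates $Y^I$ add a non-negative term to the induced metric. They cannot lower the action, and at quadratic order they decouple and give no negative mode. We keep them constant.

The geometry extends over $w>\wt$\,, where $\wt$ may be $-\infty$\,, and the brane is at $w_0$\,. A subscript $w$ denotes a derivative. We assume that $f$ is smooth and positive, and that
\begin{equation}
k\equiv\frac{f_w}{f}>0\,,\qquad k_w\geq0\ \text{ near }\wt\,,\qquad \int_{\wt}\frac{\dd w}{k}=\infty\,. \label{ass}
\end{equation}
With $f_0=f(w_0)$ and $\ft=\lim_{w\to\wt}f$\,, the two special fields of \cite{SY2} are $\Ec=\tf f_0$ and $\Es=\tf\ft$\,. Writing $P_0=E/\tf$\,, the height \eqref{height} is
\begin{equation}
\Delta(E)=2\tf M(E)\,,\qquad M(E)=\int_{P_0<f<f_0}\!\dd w\,\sqrt{f^2-P_0^2}\,.
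\end{equation}

\medskip

The standard examples are the D$p$-brane geometries with $p\leq5$ and their solitons. They have
\begin{equation}
f=\left(\frac rL\right)^{\frac{7-p}{2}},\qquad \dd w=\frac{\dd r}{\sqrt{f^2-\ft^2}}\,,\qquad k=\frac{\dd f}{\dd r}\sqrt{1-\frac{\ft^2}{f^2}} \label{Dp}
\end{equation}
for $r>r_{\rm t}\geq0$\,. Here $k_w\geq0$ everywhere and \eqref{ass} holds. The case $p=3$\,, $r_{\rm t}=0$ is AdS$_5\times$S$^5$.

\medskip

Let $(R,\phi)$ be polar coordinates in the $(\tau,x)$ plane. From now on a prime means $\partial_R$\,. A {\it cap} is a regular solution $w(R)$ with its tip at $w(0)=\wc\in(\wt,w_0)$\,. Put
\[
w'=\tan\theta\,,\qquad P=f\cos\theta\,.
\]
The Euler-Lagrange equation of $\int\dd R\,Rf\sqrt{1+w'^2}$ has the three equivalent forms
\begin{equation}
\theta'=k-\frac{\tan\theta}{R}\,,\qquad (R\sin\theta)'=kR\cos\theta\,,\qquad R\,\dd P=\sqrt{f^2-P^2}\,\dd w\,. \label{eom}
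\end{equation}
Thus $\theta>0$ for $R>0$\,, and $P$ increases from $f(\wc)$\,, so that $\cos\theta\geq f(\wc)/f_0$\,. The second form then bounds $\sin\theta$ from below by a positive multiple of $R$\,. The cap therefore remains a graph and meets the brane at a finite radius $R_0$\,. It is an {\it instanton} if the action is also stationary under motion of the rim, which requires \cite{SYB,KSY}
\begin{equation}
P(R_0)=P_0\,,\qquad\text{that is,}\qquad \cos\theta(R_0)=\alpha=E/\Ec\,. \label{bc}
\end{equation}

\medskip

Instantons exist exactly for $\Es<E<\Ec$\,. Indeed, $f(\wc)<P(R_0)<f_0$\,, so $P(R_0)\to f_0$ as $\wc\to w_0$\,. For the opposite limit, note that $\tan\theta\leq kR$ as long as $k_w\geq0$\,, because $kR$ increases while $\theta$ would decrease wherever the inequality failed. Hence
\begin{equation}
R(w)^2\geq2\int_{\wc}^{w}\frac{\dd w}{k}\to\infty\qquad(\wc\to\wt) \label{wide}
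\end{equation}
for fixed $w$ near $\wt$\,. The third form of \eqref{eom} gives $P(R_0)\leq f(w)+f_0(w_0-w)/R(w)$\,. It follows that $P(R_0)\to\ft$ as $\wc\to\wt$\,. All intermediate values are taken by continuity.

\subsection{Critical behaviors}

On a cap, $f\,\dd R/\cos\theta=P\,\dd R+R\,\dd P$\,. An integration by parts with \eqref{bc} turns the instanton action into
\begin{equation}
S=2\pi\tf\int R\,\bigl[(P-P_0)\,\dd R+R\,\dd P\bigr]=\pi\tf\int R^2\,\dd P\,. \label{Sid}
\end{equation}
As a check, in AdS$_5$ one has $f=L^2/w^2$ and $R^2+w^2=\wc^2$\,, so $P=L^2/(w\wc)$\,. Then \eqref{Sid} gives $\pi\tf L^2(1-\alpha)^2/\alpha$\,, which is \eqref{SZ}.

Since $\ft<P\leq P_0$\,, the third form of \eqref{eom} implies
\begin{equation}
M(E)\leq\int R\,\dd P\leq M(\Es)\,,\qquad \int\dd P\leq\varepsilon\equiv P_0-\ft\,. \label{moment}
\end{equation}
The Cauchy-Schwarz inequality $\left(\int R\,\dd P\right)^2\leq\int R^2\dd P\int\dd P$ now shows that every instanton obeys
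\begin{equation}
S\;\geq\;\frac{\pi\,\Delta(E)^2}{4\,(E-\Es)}\,. \label{bound}
\end{equation}
The right-hand side is Schwinger's exponent, with $2m$ replaced by the barrier height and $E$ by its excess over the confining tension.

\medskip

Let us show that \eqref{bound} is saturated as $E\to\Es$ in a confining background. By this we mean that $\wt$ is finite, $\ft>0$\,, and $k\geq c\,(f-\ft)$ on $(\wt,w_0]$ for some $c>0$\,. These conditions and \eqref{ass} hold when $f-\ft$ has a differentiable expansion beginning with $(w-\wt)^\nu$, $\nu\geq2$\,. This is the form that the confinement conditions of \cite{KSS,SY2} take in the coordinate $w$\,.

By \eqref{moment}, $\varepsilon R_0\geq M(E)$\,, so $R_0\to\infty$\,. To get an upper bound, let $f_1$ be the value of $f$ at $R=R_0/2$\,. For $R\geq R_0/2$ we have $k\cos\theta\geq c_1(f_1-\ft)$ with $c_1=c\ft/f_0$\,. The second form of \eqref{eom} then gives
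\[
w'\geq\sin\theta\geq\tfrac12c_1(f_1-\ft)\left(R-\tfrac12R_0\right).
\]
Integrating up to $R_0$\,, we find
\begin{equation}
f_1-\ft\leq\frac{16\,(w_0-\wt)}{c_1R_0^2}\,. \label{floor}
\end{equation}
Next we split the increase of $P$ at $R_0/2$\,, where $P\leq f_1$\,. This gives
\begin{equation}
\varepsilon R_0\leq R_0\,(f_1-\ft)+\int_{R\geq R_0/2}\!\dd w\,\frac{R_0}{R}\sqrt{f^2-\ft^2}\,.
\end{equation}
The first term tends to zero by \eqref{floor}. In the second term $R_0/R\leq2$\,. For each fixed $w>\wt$\,, the difference
\[
R_0-R(w)=\int_w^{w_0}\frac{P\,\dd w}{\sqrt{f^2-P^2}}
\]
stays bounded as $P_0\to\ft$\,, so $R_0/R(w)\to1$\,. By dominated convergence the second term tends to $M(\Es)$\,. Hence $\varepsilon R_0\to M(\Es)$\,. Finally, \eqref{Sid} and \eqref{moment} give $S\leq\pi\tf R_0M(\Es)$\,, which matches \eqref{bound}. Thus
\begin{equation}
R_0\simeq\frac{\Delta(\Es)}{2(E-\Es)}\,,\qquad S\simeq\frac{\pi\,\Delta(\Es)^2}{4\,(E-\Es)}\qquad(E\to\Es)\,, \label{gs}
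\end{equation}
where $\simeq$ means that the ratio tends to one.

\medskip

Now let $E\to\Ec$\,, so that $\theta(R_0)\to0$\,. We first check that the tip approaches the brane. Suppose $\wc\leq w_0-2\delta$\,. From $\dd(RP)/\dd w=f/\sin\theta\geq f$ we get
\[
R\geq R_1\equiv\delta\,f(w_0-2\delta)/f_0\qquad\text{for }\ w_0-\delta\leq w\leq w_0\,.
\]
Let $k_1$ be the minimum of $k$ in this layer. There $\dd\theta/\dd w=k\cot\theta-1/R$ is at least $1/R_1$ whenever $\tan\theta\leq k_1R_1/2$\,. It follows that $\theta(R_0)\geq\min\{\delta/R_1,\arctan(k_1R_1/2)\}$\,, which is impossible for $E$ close to $\Ec$\,.

Therefore $\wc\to w_0$\,. Uniformly on the cap, $f\to f_0$\,, $k\to k_0\equiv k(w_0)$ and $\cos\theta\to1$\,. Equations \eqref{eom} and \eqref{bc} give
\[
\sin\theta\simeq\tfrac12k_0R\,,\qquad P'\simeq\tfrac14f_0k_0^2R\,,\qquad 1-\alpha\simeq\tfrac18k_0^2R_0^2\,.
\]
Substituting into \eqref{Sid}, we obtain
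\begin{equation}
S\simeq\frac{4\pi\Ec}{k_0^2}\,(1-\alpha)^2\qquad(E\to\Ec)\,. \label{gc}
\end{equation}
Thus {\it $\gamma_{\rm c}=2$ in all backgrounds obeying \eqref{ass}, and $\gamma_{\rm s}=1$ in all the confining ones.}

\medskip

Let us compare with the numerical study \cite{KSY} of the D3 soliton. By \eqref{Dp}, $\Delta(\Es)=2\tf(r_0-r_{\rm t})$\,. With $\alpha_{\rm s}=\Es/\Ec=r_{\rm t}^2/r_0^2$ and $\sqrt\lambda=2\pi\tf L^2$, the two limits are
\begin{equation}
S\simeq\frac{\sqrt\lambda}{2}\,\frac{(1-\alpha)^2}{1-\alpha_{\rm s}^2}\quad(\alpha\to1)\,,\qquad
S\simeq\frac{\sqrt\lambda}{2}\,\frac{(1-\sqrt{\alpha_{\rm s}})^2}{\alpha-\alpha_{\rm s}}\quad(\alpha\to\alpha_{\rm s})\,.
\end{equation}
The first confirms the exponent found there. Near the threshold, \eqref{gs} gives for the electric part of the action alone
\[
-\pi ER_0^2\simeq-\frac{\sqrt\lambda}{2}\,\frac{(1-\sqrt{\alpha_{\rm s}})^2\,\alpha}{(\alpha-\alpha_{\rm s})^2}\,.
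\]
This is precisely the expression fitted in equations (13) and (14) of \cite{KSY}. The value $\gamma_{\rm s}=2$ came from a separate fit of the area, whose double pole did not appear to cancel this one for $\alpha_{\rm s}\lesssim0.4$\,. Equation \eqref{gs} shows that the cancellation is exact for every $\alpha_{\rm s}$\,, so the exponent does not change near $\alpha_{\rm s}=0.4$\,. A simple pole was found earlier in a world-line model with an area-law term \cite{Dietrich}; see also \cite{BRT} for instantons in confining geometries.

\subsection{Negative mode}

In the rest of this section we assume the convexity condition
\begin{equation}
k_w\geq0\qquad(\wt<w\leq w_0)\,, \label{convex}
\end{equation}
which holds in all the examples \eqref{Dp}. Stability and minimality of weighted minimal graphs with a {\it fixed} boundary are studied in \cite{Lopez}. Here the boundary is free to move on the brane, and this produces the negative mode.

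\medskip

Let $w\to w+\eta(R,\phi)$\,. The density $\cL=f\sqrt{1+|\nabla w|^2}$ changes at first and second order by
\begin{align*}
\cL_1&=\frac{f_w\,\eta}{\cos\theta}+f\sin\theta\,\eta'\,,\\
2\cL_2&=P\cos^2\!\theta\;\eta'^2+\frac{P}{R^2}(\partial_\phi\eta)^2+2f_w\sin\theta\,\eta\eta'+\frac{f_{ww}\,\eta^2}{\cos\theta}\,.
\end{align*}
The rim stays on the brane, so it moves by
\[
\delta R=-\frac{\eta}{w'}+\frac{\eta\eta'}{w'^2}-\frac{w''\eta^2}{2w'^3}+O(\eta^3)\,.
\]
The strip between the old and the new rim contributes to $S/\tf$ the amount
\[
\oint\!\dd\phi\,\Bigl\{R(\cL-P_0)\,\delta R+\tfrac12\bigl[R(\cL-P_0)\bigr]'\,\delta R^2+R\,\cL_1\,\delta R\Bigr\}\,.
\]
Its $\eta\eta'$ terms cancel by \eqref{bc}. We integrate the mixed term of $\cL_2$ by parts and use \eqref{eom}. With $\psi=w'$ and $K=RP\cos^2\theta$\,, the second-order action is $\tf I/2$\,, where
\begin{equation}
I[\eta]=\int\!\dd R\,\dd\phi\left[K\eta'^2+\frac PR(\partial_\phi\eta)^2+RP\,k_w\,\eta^2\right]-\oint_{R_0}\!\dd\phi\;\frac{K\psi'}{\psi}\,\eta^2\,. \label{hess}
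\end{equation}
Translating the cap and moving its tip both give solutions of the linearized equation. For $\psi$ and $\chi=\partial w/\partial\wc$ this means
\begin{equation}
(K\psi')'=RP\left(k_w+\frac1{R^2}\right)\psi\,,\qquad (K\chi')'=RP\,k_w\,\chi\,. \label{jacobi}
\end{equation}

\medskip

Consider first a mode $\eta(R)\cos j\phi$ or $\eta(R)\sin j\phi$ with $j\geq1$\,. Regularity requires $\eta=O(R)$\,, and $\psi>0$ for $R>0$\,. Completing the square with \eqref{jacobi} cancels the boundary term and leaves
\begin{equation}
I=\pi\int_0^{R_0}\!\dd R\left[K\psi^2\Bigl\{\Bigl(\frac\eta\psi\Bigr)'\Bigr\}^2+(j^2-1)\,\frac PR\,\eta^2\right]\geq0\,.
\end{equation}
This vanishes only for $j=1$ and $\eta\propto\psi$\,, which are the two translations.

Consider next $j=0$\,. Since $\chi(0)=1$\,, equations \eqref{convex} and \eqref{jacobi} give $\chi'\geq0$ and $\chi\geq1$\,. The Wronskian $W=K(\chi'\psi-\chi\psi')$ obeys
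\begin{equation}
W(0)=0\,,\qquad W'=-\frac{P\chi\psi}{R}<0\,.
\end{equation}
Hence $I[\chi]=2\pi\,\chi W/\psi\,|_{R_0}<0$\,. Any $\eta(R)$ is a multiple of $\chi$ plus a function vanishing at $R_0$\,. By \eqref{jacobi} the two parts are orthogonal with respect to $I$\,. On the second part $I$ is positive definite, by \eqref{hess} and \eqref{convex}.

The same Wronskian controls the dependence on the tip. Differentiating $w(R_0)=w_0$ and $\tan\theta=w'$, we find
\begin{equation}
\frac{\dd R_0}{\dd\wc}=-\frac\chi\psi<0\,,\qquad \frac{\dd\,\theta(R_0)}{\dd\wc}=\frac{W\cos^2\theta}{K\psi}<0\,. \label{mono}
\end{equation}
So \eqref{bc} has only one solution. Thus {\it for each $E\in(\Es,\Ec)$ there is a unique circular instanton. It has exactly one negative mode, and its only zero modes in the $(\tau,x,w)$ directions are the two translations.}

\subsection{Comparison with general world-sheets}

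It remains to exclude a cheaper route through non-circular world-sheets. For scalar fields the analogous question was settled by symmetrization \cite{CGM}. We combine the planar isoperimetric inequality with the classical method of fields of extremals.

\medskip

By $\chi\geq1$ and \eqref{wide}, exactly one cap passes through each point $(R,w)$ with $\wt<w\leq w_0$\,. Let $\theta(w,a)$ be its angle there, where $a=\pi R^2$. Let $\cA(w,a)$ be its area up to that point. The variation of the area of a minimal surface is a boundary term, so
\begin{equation}
\partial_a\cA=f\cos\theta\,,\qquad \partial_w\cA=\sqrt{4\pi a}\,f\sin\theta\,,\qquad \cA(w,0)=0\,. \label{HJ}
\end{equation}

Let $\Sigma$ be any compact, oriented, piecewise smooth world-sheet with its boundary on the brane. It may have handles, several components and self-intersections. Denote its flux by $a_0=\int_\Sigma\dd\tau\wedge\dd x$\,. Replacing $w$ by $\min(w,w_0)$ preserves $a_0$ and does not increase the area, so we may assume $w\leq w_0$\,. It suffices to treat polyhedral surfaces with no horizontal face, because these approximate $\Sigma$ in both area and flux.

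The area element is $f\sqrt{J_0^2+J_1^2}$\,, where
\[
J_0=|\dd\tau\wedge\dd x|\,,\qquad J_1^2=|\dd\tau\wedge\dd w|^2+|\dd x\wedge\dd w|^2\,.
\]
Let $a(w)$ be the flux through the part of $\Sigma$ below the level $w$\,. It is a Lipschitz function. Let $\ell(w)$ be the flat length of the level curve. By Stokes' theorem, $a(w)$ is the signed area enclosed by this curve, and the isoperimetric inequality gives $\ell^2\geq4\pi|a|$\,. Writing $\vartheta(w)=\theta(w,|a(w)|)$\,, we obtain from \eqref{HJ}
\begin{align}
\cA(w_0,|a_0|)&=\int\!\dd w\,\frac{\dd}{\dd w}\cA\bigl(w,|a(w)|\bigr)
\leq\int\!\dd w\,f\left(|a_w|\cos\vartheta+\ell\sin\vartheta\right)\notag\\
&\leq\int_\Sigma f\left(J_0\cos\vartheta+J_1\sin\vartheta\right)\leq{\rm Area}(\Sigma)\,.
\end{align}
The step to the second line is the coarea formula. Consequently
\begin{equation}
S[\Sigma]\geq s(|a_0|)\,,\qquad s(a)\equiv\tf\,\cA(w_0,a)-Ea\,, \label{global}
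\end{equation}
with equality for caps.

\medskip

By \eqref{HJ} and \eqref{mono}, $\dd s/\dd a=\tf P(R_0)-E$ decreases strictly from $\Ec-E$ to $\Es-E$\,. For $E\leq\Es$\,, no world-sheet has negative action. For $E\geq\Ec$\,, arbitrarily small caps have negative action. In between, $s$ rises from zero to a single maximum at the instanton and then falls to $-\infty$\,. A world-sheet of negative action must then have $|a_0|$ larger than the flux of the instanton. A family of world-sheets along which the flux varies continuously has to pass through that value, where \eqref{global} applies.

Thus {\it every such family leading from the empty world-sheet to negative action reaches at least the action of the circular instanton, and the family of caps attains this bound.} In AdS$_5\times$S$^5$ the value of this lowest pass is \eqref{SZ}.

\section{Conclusion and discussion}

We have shown that the barrier for holographic pair production disappears exactly where the DBI determinant vanishes, in any translation-invariant background and for any constant flux. The deviations of the static potential from the DBI result arise because it ignores the conservation of pseudo-momentum. They are removed by the drift \eqref{drift}. For radial backgrounds the height of the barrier is \eqref{height}. In boost-invariant backgrounds it bounds the instanton action, whose two critical behaviors are \eqref{gs} and \eqref{gc}. Under the condition \eqref{convex} the instanton has a single negative mode and is the lowest pass, which settles the point raised in \cite{SY} about the analysis of \cite{SZ}.

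\medskip

The lower bound leading to \eqref{height} only needs the ends of the string to lie at $r\geq r_0$\,. The formula therefore applies also to a flavor D7-brane with a fixed embedding whose lowest point is $r_0$\,.

\medskip

All of our statements concern classical strings on a fixed probe brane. The prefactor of the rate has not been computed, since it also requires the fermionic determinants and the measure. The Hessian \eqref{hess} is a starting point for that calculation. It would also be interesting to extend section 4 to crossed fields in a plasma, where the Euclidean action is complex and our variational arguments do not apply.

\end{document}
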